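# Complete identification of effects of sustained interventions in causal diagrams with a fixed effect

Claude

*Autonomous unpublished manuscript*

## Abstract

Studies of sustained interventions often face two kinds of confounding at once: treatment responds to a unit's history, and also to stable characteristics that were never measured. The ID algorithm decides which effects a causal diagram identifies, but it cannot use the additive structure behind difference-in-differences. Existing graphical results for difference-in-differences concern particular parallel trends assumptions and do not determine whether some other argument identifies the effect. We solve the identification problem for diagrams in which repeated outcomes share an additive fixed effect. The diagram may contain any number of time points, covariates affected by treatment, and arbitrary further unmeasured confounders. Treatment effects may vary freely with the fixed effect. We give a graphical criterion, checkable in polynomial time, that is necessary and sufficient for identification of the intervention-specific mean. When it holds, a plug-in estimator is consistent and asymptotically normal. When it fails, two models with the same observed distribution have different means. Examples show that differencing outcomes and then applying the ID algorithm misses identified effects, including one identified by an infinite series of regressions.

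## 1 Introduction

Questions about sustained interventions arise whenever a treatment or policy can be continued or stopped at several times. The reasons for stopping are usually mixed. Some are recorded, some are transient and unrecorded, and some are stable features of the unit. An investigator who can describe these reasons needs to know whether the data can answer the question at all.

Without functional form assumptions this problem is settled. The g-formula (Robins, 1986) applies under sequential exchangeability. The ID algorithm (Tian and Pearl, 2002) applies to any causal diagram with unmeasured variables, and it is complete: if it fails, the effect is not identified (Huang and Valtorta, 2006; Shpitser and Pearl, 2006).

Difference-in-differences (DID) instead removes confounding that shifts all of a unit's outcomes equally (Ashenfelter and Card, 1985; Sofer et al., 2016). Renson et al. (2023) combined the two approaches in a parallel trends g-formula, and named the assessment of its assumptions through causal diagrams as an open problem. Related identification and estimation results are due to Shahn et al. (2022), Illenberger et al. (2024) and Dukes et al. (2026). Wang and Xu (2026) treat selection on both stable characteristics and past outcomes in long panels.

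Several authors have since connected parallel trends to causal structure. Ghanem et al. (2022) characterize it through selection mechanisms. Renson et al. (2025) give necessary graphical conditions for two periods. Closest to this paper, Knaus and Pfleiderer (2026) give sufficient conditions for many periods, using d-separation in graphs that contain outcome differences. Zhang et al. (2021) exploit equality constraints in linear diagrams. To our knowledge, there is no counterpart for DID of the completeness theorem for the ID algorithm.

This paper provides one. Section 2 describes the data. Section 3 states a necessary and sufficient condition for identification, and Section 4 gives an estimator. Section 5 applies the condition, Section 6 considers extensions, and Section 7 discusses limitations. Formal proofs are in the appendices.

## 2 Preliminaries

### 2.1 Data

Suppose independent copies of $(V,Y)$ are observed. The vector $V$ collects the treatments $A$ and the covariates from all time points, each taking finitely many values. The vector $Y=(Y_s:s\in\mathcal S)$ collects finitely many real outcomes, such as repeated measurements or negative controls. The target is $\mu_t=E\{Y_t(a^*)\}$, the mean of one outcome when all treatments are set to $a^*$.

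Background knowledge is given by a directed acyclic graph on $V\cup L$, where the unmeasured variables $L$ have no parents. One of them, $U$, is the *fixed effect*. It stands for all stable unit characteristics, with any joint distribution, and may have any children. For each outcome, the diagram lists its measured causes $C_s\subseteq V$ and its other unmeasured causes $L_s\subseteq L\setminus\{U\}$.

The investigator also specifies the set $R\subseteq A$ of treatments whose effects may depend on $U$. Put $R_s=R\cap C_s$. We require that any member of $R$ with a directed path to $C_s$ belongs to $C_s$. The usual DID choice is $R=A$. The choice $R=\emptyset$ imposes no such requirement on the diagram.

### 2.2 Motivating example

Consider two successive decisions $A_1,A_2$ about keeping a stay-at-home order, with mortality $Y_0,Y_1,Y_2$ measured before, between and after them. Let $V_0$ be reported baseline mortality, which shares with $Y_0$ the causes $U$ and a transient shock $L_0$. Suppose $A_1$ responds to $V_0$, and $A_2$ responds to $V_0$, $A_1$ and $U$. Take $C_0=\emptyset$, $C_1=\{A_1\}$, $C_2=\{A_1,A_2\}$, $L_1=L_2=\emptyset$ and $R=A$.

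The arrow $U\to A_2$ undermines sequential exchangeability, and $V_0\to A_1$ undermines parallel trends. Nevertheless $\mu_2$ is identified. Section 5.2 gives the formula and shows that one additional arrow makes identification impossible.

## 3 Identification

### 3.1 Assumptions

**Assumption 1** (Causal diagram). *The members of $L$ are independent. Each $V_i$ is drawn from a kernel $k_i$ given its parents. Each $Y_s$ is an integrable function of $(C_s,L_s,U,\varepsilon)$, where $\varepsilon$ is independent of $(V,L)$. The intervention replaces the treatment kernels by point masses at $a^*$.*

In words, the diagram is causal. All outcomes share $\varepsilon$, so their errors may be serially dependent in any way. Write $m_s(C_s,L_s,U)=E(Y_s\mid V,L)$.

**Assumption 2** (Positivity). *$P(V=v)>0$ for every $v$.*

**Assumption 3** (Additive fixed effect). *There are integrable functions $h$ and $f_s$ such that, for every $s$,*

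$$m_s=h(U)+f_s(C_s,L_s)\qquad\text{whenever }R_s=a^*.$$

In words, $U$ shifts every outcome by the same amount among units that follow the plan. With $R=A$, this is a mean version of the single world additive separability of Knaus and Pfleiderer (2026). It also underlies the justification of parallel trends in Renson et al. (2023, Appendix B). Baseline covariates whose only parent is $U$ may enter $h$, since their errors can be absorbed into $U$.

We call $\mu_t$ *identified* if, for every choice of finite state spaces for $V$, any two models satisfying Assumptions 1–3 with the same law of $(V,Y)$ have the same $\mu_t$.

### 3.2 Graphical notation

For $D\subseteq V$, let $D^+$ be $D$ together with its measured parents. A vertex of $D$ is *childless* if it has no child in $D$. The *districts* of $D$ are its connected components when vertices with a common parent in $L$ are joined. For $\Lambda\subseteq L$, let $D[\Lambda]$ be the union of the districts of $D$ that contain a child of $\Lambda$. Say that $D$ is *attached* to $\Lambda$ if $D=D[\Lambda]$.

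For $Z\subseteq V$, let $H_\Lambda(Z)$ be the largest set attached to $\Lambda$ whose childless vertices all lie in $Z$. It exists because this property is preserved by unions. It is computed by *peeling for $(\Lambda,Z)$*: start from any superset $D$, and repeatedly pass to $D[\Lambda]$ or delete a childless vertex outside $Z$. The set $H_\Lambda(Z)$ increases with $Z$, and

$$H_\Lambda\{Z\cup H_\Lambda(Z)^+\}=H_\Lambda(Z).\tag{1}$$

Indeed, a childless vertex of the left side that lies in $H_\Lambda(Z)^+$ must be a childless vertex of $H_\Lambda(Z)$, and so lies in $Z$. Define

$$K(Z)=H_{\{U\}}(Z),\qquad F_s(Z)=H_{L_s}(Z\cup C_s),\qquad J_s(Z)=H_{L_s\cup\{U\}}(Z\cup C_s),$$

and put $J_s=J_s(\emptyset)$.

**Definition 1.** *Outcome $s$ is **clean** at $Z$ if no district of $J_s(Z)$ contains both a child of $U$ and a child of $L_s$. It **reads** $D$ if it is clean at $D$ and $K(D\cup R_s)=D$.*

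An outcome that is clean at $Z$ is clean at every subset of $Z$. Let $\mathcal S_0$ be the set of outcomes that are clean at $\emptyset$.

Given sets $T_s\subseteq V\setminus R$ for $s\in\mathcal S_0$, put $B_s=K(T_s\cup R_s)$. Draw an arrow $s\to r$ if some set containing $B_s$ is read by both $s$ and $r$. The strongly connected components of this graph of outcomes are called *classes*.

**Definition 2.** *The family $(T_s)$ is **stable** if*

*(a) $T_s\subseteq J_s^+\cap B_s^+\cap\{F_s(T_s)^+\cup C_s\}$ for every $s$, and*

*(b) $T_s=T_r$ whenever $s$ and $r$ are in the same class.*

There is a largest stable family. Start from $T_s=J_s^+\setminus R$. Intersect each $T_s$ with the right side of (a), then intersect the sets within each class, and repeat until nothing changes. Every stable family stays inside the current one, because the right side of (a) increases with $T_s$ and shrinking the sets only adds arrows. From now on, $T_s$, $B_s$ and the classes refer to the largest stable family.

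This calculation takes polynomial time. There are at most $|\mathcal S||V|$ rounds that change a set. To test $s\to r$, enlarge $B_s$ by the maps $D\mapsto K(D\cup R_s)$ and $D\mapsto K(D\cup R_r)$ until both fix it, and check that both outcomes are clean at the result.

### 3.3 Main result

Let $\operatorname{an}(Z)$ be the set of covariates with a directed path to $Z$, possibly of length zero, that contains no treatment. Put $W=\operatorname{an}(C_t)$ and $\Delta=W[L_t]$.

**Condition H** (No hedge apart from the fixed effect). *Add $Y_t$ to the diagram with parents $C_t\cup L_t$, omitting $U$. No district $D$ of $W\cup\{Y_t\}$ is properly contained in a set that forms a single district and whose childless vertices all lie in $D$.*

This is the condition under which the ID algorithm succeeds in that diagram. It can be checked by peeling.

**Theorem 1** (Complete identification). *Under Assumptions 1–3, $\mu_t$ is identified if and only if Condition H holds and one of the following is true.*

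1. *Outcome $t$ is not clean at $\Delta$.*
2. *Outcome $t$ is clean at $\Delta$ and, with $T=T_t$ and $\Gamma=\operatorname{an}(T)[U]$,*
   - *(i) $F_t(T)\subseteq W$, and*
   - *(ii) some outcome $s$ in the class of $t$ reads $\Gamma$ and has $B_s\subseteq\Gamma$.*

*The criterion can be checked in time polynomial in the size of the diagram.*

In the first case the ordinary ID algorithm already succeeds with the arrow $U\to Y_t$ restored. The second case is where additivity matters. If $U$ has no measured children, the theorem reduces to the completeness of the ID algorithm.

Appendices A and B prove sufficiency and necessity. The idea is as follows. Outcome $s$ measures $h+f_s$, but the data do not determine how this sum splits. The ambiguity is a function $g_s$, and $T_s$ contains the variables on which it can depend. An arrow $s\to r$ expresses $g_s$ as an average of $g_r$. Around a cycle, $g_s$ is an average of itself, which forces it to be constant in the averaged variables. Outcomes in a class therefore share one ambiguity. Conditions (i) and (ii) make the ambiguity in $f_t$ cancel that in $E(h)$ under the intervention.

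For necessity, we assign one ambiguity to each class and arrange them as the successive terms of a martingale. All outcomes then have observed conditional mean zero, although $\mu_t\ne0$.

## 4 Estimators

The sufficiency proof constructs an identifying formula. Let $P$ denote the law of $V$.

**Theorem 2** (Identifying formula). *Suppose the criterion of Theorem 1 holds, and fix the state spaces of $V$. There are rational functions $\omega_s(v;P)$ of $P$, whose denominators do not vanish on the model, such that*

$$\mu_t=\sum_s\sum_v\omega_s(v;P)\,E(Y_s\mid V=v).\tag{2}$$

*If the outcomes have finite variance, substituting sample proportions and sample means in (2) gives a consistent and asymptotically normal estimator.*

Formula (2) is proved in Appendix A. Its right side is a smooth function of the finitely many means $P(V=v)$ and $E\{Y_sI(V=v)\}$, so the last statement follows from the delta method. The formula involves the full table of $V$. The polynomial bound in Theorem 1 concerns only the decision whether a formula exists.

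## 5 Applications

### 5.1 Confounded covariates

**Corollary 1.** *Suppose $L_s=\emptyset$ for all $s$, and some outcome $Y_0$ has no treatment among its ancestors. Then $\mu_t$ is identified if and only if Condition H holds.*

*Proof.* Every outcome is clean everywhere and reads $K(V)$, so there is one class. Hence $T\subseteq J_0^+$, which has no treatment among its ancestors, and so $B_0=K(T)\subseteq\Gamma$. Condition (i) is trivial because $F_t(T)=\emptyset$. Under Condition H we have $K(\Gamma)=\Gamma$ (see the start of Appendix B), so outcome $0$ reads $\Gamma$. ∎

In particular, let $U$ be the only unmeasured variable, and let every treatment, covariate and outcome depend on all earlier treatments and covariates. Condition H then fails exactly when $U$ affects both a treatment and a later covariate preceding $Y_t$. Renson et al. (2023, Appendix B) justify their g-formula by assuming that $U$ does not affect the time-varying covariates. Corollary 1 shows that this restriction can be dropped up to the first confounded treatment, and that afterwards no method can do without it.

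### 5.2 The motivating example

In Section 2.2, outcomes 1 and 2 both read $\{V_0,A_2\}$ and lie in one class, with $T=\Gamma=\emptyset$. Outcome 1 reads $\emptyset$, so $\mu_2$ is identified. Explicitly,

$$\mu_2=E(Y_2-Y_1\mid A=a^*)+E\{E(Y_1\mid V_0,A_1=a_1^*)\}.$$

Now add $U\to A_1$. Outcomes 1 and 2 no longer read $\emptyset$, and outcome 0 reads no other set. Condition (ii) fails, so $\mu_2$ is not identified.

### 5.3 Identification without a valid outcome difference

Let $U$ affect a treatment $A$ and a covariate $V_1$, with no arrow between them, and take $R=\{A\}$. Let $C_0=\{V_1\}$, $C_1=\emptyset$ and $C_2=\{A\}$. Suppose $L_0=\emptyset$, the only measured child of $L_1$ is $A$, and that of $L_2$ is $V_1$.

Treat a combination $\sum_s b_sY_s$ with $b_2\ne0$ as a single outcome, dropping $U$ from its parents when $\sum_s b_s=0$. The ID algorithm always fails. If $\sum_sb_s\neq0$ or $b_1\ne0$, the combination shares an unmeasured cause with $A$. Otherwise it is a multiple of $Y_2-Y_0$, for which $V_1$ is both a confounder and a collider.

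Theorem 1 still gives identification. Outcomes 0 and 1 both read $\{V_1\}$, so $T_0=\emptyset$. Outcomes 0 and 2 both read $\{A\}$, so all three form a class. With $r(V_1)=E(Y_0-Y_1\mid V_1)$,

$$\mu_2=E\{Y_2-Y_0+r(V_1)\mid A=a^*\}+E(Y_1).$$

### 5.4 Identification by a cycle of outcomes

Let $U$ affect $A,V_1,V_2$, with no arrows among them, and take $R=\emptyset$. Let $C_0=\{V_2\}$, $C_1=\{V_1\}$ and $C_2=\{A\}$. Suppose the only measured children of $L_0,L_1,L_2$ are $V_1,A,V_2$, respectively. Initially the arrows form the cycle $2\to0\to1\to2$, so every $T_s$ becomes empty and $\mu_2$ is identified.

To obtain the formula, put

$$d_2=E(Y_2-Y_0\mid A),\qquad d_0=E(Y_0-Y_1\mid V_2),\qquad d_1=E(Y_1-Y_2\mid V_1).$$

Define $d=d_2+E\{d_0+E(d_1\mid V_2)\mid A\}$ and $M\varphi=E[E\{E(\varphi(A)\mid V_1)\mid V_2\}\mid A]$. If $\bar f_2(a)=E\{f_2(a,L_2)\}$, the three regressions telescope to $\bar f_2-M\bar f_2=d$. Since $M$ is a positive stochastic matrix whose stationary law is that of $A$,

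$$\mu_2=E(Y_2)+\sum_{k=0}^\infty(M^kd)(a^*).$$

Similar cycles occur in the theory of embedded multivalued dependencies (Sagiv and Walecka, 1982).

## 6 Extensions

### 6.1 Outcomes that affect later variables

A lagged outcome is represented by a covariate $V_s$ that shares its causes with $Y_s$, including a transient shock, as in Section 2.2. Formula (2) remains valid when a finitely valued outcome is literally that covariate.

To see this, suppose $V_s=Y_s$ has kernel $k_s$ and conditional mean $m_s$. Introduce a uniform sign $L'$ as the shock, and replace the kernel by $k_s\{1+\eta L'(v_s-m_s)\}$ for small $\eta>0$. Define a new outcome with conditional mean $m_s+L'/\eta$. Given $V$ and the original unmeasured variables, $L'$ has mean $\eta(V_s-m_s)$. The new model thus satisfies Assumption 1 and has the same $P$, $E(Y_s\mid V)$ and $\mu_t$.

Only sufficiency is claimed for this smaller model. Our counterexamples do not make a covariate numerically equal to an outcome.

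### 6.2 Dynamic regimes and staggered designs

Suppose the plan sets $A_k$ to a function $d_k$ of some of its measured parents, and these are also causes of everything that $A_k$ directly affects. Recode $A_k$ as $A_k-d_k$, modulo its number of levels. The diagram is unchanged and the plan becomes static, so both theorems apply.

If discontinuation is permanent, Assumption 2 fails. Suppose $R=A$, and each treatment is a cause of all later treatments and of everything they directly affect. Treatments recorded after the first deviation can then be replaced by independent uniform draws. This removes those structural zeros without changing the diagram or $\mu_t$.

## 7 Discussion

Theorem 1 determines exactly when an additive fixed effect, combined with a causal diagram, identifies the mean under a sustained intervention. A failure of the criterion rules out every identifying argument within Assumptions 1–3, whether or not it is phrased through parallel trends. A success may use different outcomes for different decisions, or use one outcome to correct another.

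As with the ID algorithm, identification is required at every positive distribution. Further assumptions can therefore help when the criterion fails. Examples are instrument relevance (Anderson and Hsiao, 1981) and restrictions on error covariances (Ahn and Schmidt, 1995). Theorem 1 also concerns a marginal mean, finitely valued covariates and one shared additive component. Complete criteria for cohort-specific effects and for several additive components remain open, as does efficient estimation when the diagram restricts the observed distribution.

## Appendix A. Proof of sufficiency and of Theorem 2

### A.1 Kernels

For $D\subseteq V$ and a function $\varphi(v,L)$, define

$$Q_D[\varphi](v)=E_L\Big\{\varphi(v,L)\prod_{i\in D}k_i(v_i\mid v,L)\Big\},\qquad Q_D=Q_D[1],\qquad\langle\varphi\rangle_D=Q_D[\varphi]/Q_D.$$

Note that $Q_D\ge P>0$. Suppose $\varphi$ depends only on $C\subseteq V$ and $\Lambda\subseteq L$. Two rules hold.

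**(R1)** $\langle\varphi\rangle_D=\langle\varphi\rangle_{D[\Lambda]}$, and this function depends only on $D[\Lambda]^+\cup C$.

**(R2)** If $i\notin C$ is childless in $D$, then $\langle\varphi\rangle_{D\setminus i}=\sum_{v_i}(Q_D/Q_{D\setminus i})\langle\varphi\rangle_D$.

The first follows from independence of the unmeasured variables, and the second from summing $k_i$. The weights in (R2) are positive and sum to one. We call that operation *resampling $i$*.

Suppose $D$ is obtained from $V$ by deleting childless vertices and passing to unions of districts. Then $Q_D$ is a rational function of $P$, built from sums, products and ratios of positive terms (Tian and Pearl, 2002; Richardson et al., 2023). This covers every set met below during peeling.

Condition H implies $F_t(\Delta)=\Delta$, and that every other district of $W$ is obtained in this way. Hence $Q_W$, the product of its district factors, is also such a function. Finally, at $A=a^*$,

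$$\mu_t=\sum_{v_W}Q_W\langle m_t\rangle_W=E(h)+\sum_{v_W}Q_W\langle f_t\rangle_\Delta.\tag{A1}$$

Call a quantity *observable* if it has the form (2), with coefficients that may depend on its argument $v$. Write $g\approx g'$ if $g-g'$ is observable. Fix a reference value for each variable. Say that $g$ is *free of $i$* if setting $v_i$ to its reference value changes $g$ by an observable quantity. Resampling preserves $\approx$, and resampling $i$ leaves a function free of $i$ unchanged up to $\approx$. We must show that $\mu_t\approx0$.

### A.2 The ambiguity of an outcome

For $s\in\mathcal S_0$, let $g_s$ be $\langle h\rangle_{J_s}$ evaluated at $R_s=a^*$. Every vertex of $J_s^+$ has a directed path to $C_s$, so $J_s^+\cap R\subseteq R_s$. Thus $g_s$ is a function of $V\setminus R$. Let $S_s$ be the set of variables of which it is not free.

**Lemma 1.** *If $s$ is clean at $Z$, then $\langle h\rangle_{J_s(Z)}\approx-\langle f_s\rangle_{J_s(Z)}\approx g_s$ on $\{R_s=a^*\}$.*

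*Proof.* We have $\langle m_s\rangle_V=E(Y_s\mid V)$. Peeling with (R1) and (R2) shows that $\langle m_s\rangle_{J_s(Z)}$ is observable. Assumption 3 gives the first relation.

Continue peeling for $(L_s\cup\{U\},C_s)$ down to $J_s$. At each intermediate set $D$, cleanness makes $D[U]$ and $D[L_s]$ disjoint. Passing to their union changes neither $\langle h\rangle_D$ nor $\langle f_s\rangle_D$. A childless vertex $i\notin C_s$ lies outside at least one of them. By (R1), one of the two functions does not depend on $v_i$. Their sum is observable on $\{R_s=a^*\}$, so both are free of $i$ there. Resampling $i$ therefore changes neither, up to $\approx$. ∎

**Lemma 2.** *If $r$ reads $D$, then $\langle h\rangle_D\approx Mg_r$ on $\{R_r=a^*\}$, where $M$ is a composition of resamplings of vertices outside $D^+\cup R_r$. If also $S_r\subseteq D^+$, then $\langle h\rangle_D\approx g_r$ there.*

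*Proof.* Peel $J_r(D)$ for $(\{U\},D\cup R_r)$. The process ends at $K(D\cup R_r)=D$. Each deleted childless vertex lies outside $D\cup R_r$ and has no child in $D$. Apply Lemma 1, (R1) and (R2). ∎

**Lemma 3.** *The family $(S_s)$ is stable, and $g_s\approx g_r$ whenever $s$ and $r$ are in the same class for this family.*

*Proof.* Rule (R1) gives $S_s\subseteq J_s^+$. Peel $J_s$ for $(\{U\},S_s\cup R_s)$. No vertex of $S_s$ is resampled, so $g_s\approx\langle h\rangle_D$ on $\{R_s=a^*\}$ for some $D\subseteq K(S_s\cup R_s)$. Hence $S_s\subseteq K(S_s\cup R_s)^+$. Peeling for $(L_s,S_s\cup C_s)$, with $-f_s$ in place of $h$, similarly gives $S_s\subseteq F_s(S_s)^+\cup C_s$. This proves (a).

Suppose $s\to r$, as witnessed by $D$. Then $S_s\subseteq D^+$. Applying Lemma 2 to both outcomes at $R=a^*$ gives $g_s\approx Mg_r$. Since $g_r$ does not depend on $R$, we may regard $M$ as a stochastic matrix on configurations of $V\setminus R$. It changes only the resampled coordinates and gives positive probability to all their values.

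Along a closed walk of arrows, let $\mathcal N$ be the set of all resampled coordinates in $V\setminus R$. For any outcome $s$ on the walk, $g_s\approx\bar Mg_s$, where $\bar M$ is the product of the matrices starting at $s$. It is block diagonal, with one strictly positive stochastic block for each configuration outside $\mathcal N$.

Let $\Pi$ set the coordinates in $\mathcal N$ to their reference values. The matrix $I-\bar M+\Pi$ is invertible. Indeed, if it annihilates $g$, averaging against each block's stationary law gives $\Pi g=0$. Then $g=\bar Mg$, so $g$ is constant on blocks and therefore zero. Consequently

$$g_s-\Pi g_s=(I-\bar M+\Pi)^{-1}(I-\bar M)g_s\approx0.$$

Every $g_s$ on the walk is thus free of $\mathcal N$. The resamplings leave these functions unchanged up to $\approx$, so they all agree up to $\approx$. This proves (b) and the last claim. ∎

It follows that $S_s\subseteq T_s$. Every arrow for $(T_s)$ is then an arrow for $(S_s)$, so $g_s\approx g_r$ within each class of the largest stable family.

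### A.3 Conclusion

Suppose first that $t$ is not clean at $\Delta$. The children of $U$ in $J_t(\Delta)$ lie in one district, which contains a child of $L_t$. So $J_t(\Delta)$ is attached to $L_t$, and $J_t(\Delta)=F_t(\Delta)=\Delta$. Then $\Delta$ contains a child of $U$, whence $W[L_t\cup\{U\}]=\Delta$. Thus $\langle m_t\rangle_W=\langle m_t\rangle_{J_t(\Delta)}$ is observable, and so is $\mu_t$ by (A1).

Now suppose $t$ is clean at $\Delta$ and (i) and (ii) hold. By (i), $F_t(T)\subseteq\Delta$, so stability gives $T\subseteq\Delta^+\cup C_t\subseteq W\cup A$. Peel $J_t(\Delta)$ for $(L_t,\Delta\cup C_t)$ down to $\Delta$. No vertex of $T$ is resampled, so Lemma 1 gives $\langle f_t\rangle_\Delta\approx-g_t$.

Put $W'=\operatorname{an}(T)\subseteq W$, and let $s$ be as in (ii). Since $S_s\subseteq T\subseteq B_s^+\subseteq\Gamma^+$, Lemmas 2 and 3 give

$$g_t\approx g_s\approx\langle h\rangle_\Gamma=\langle h\rangle_{W'}\qquad\text{at }A=a^*.$$

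The function $g_t$ is free of $W\setminus W'$, and these variables can be summed out of $Q_W$. Therefore (A1) yields

$$\mu_t\approx E(h)-\sum_{v_{W'}}Q_{W'}\langle h\rangle_{W'}=E(h)-\sum_{v_{W'}}Q_{W'}[h]=0.\qquad∎$$

## Appendix B. Proof of necessity

We use the completeness theorem for the ID algorithm in the following form. If Condition H fails, the diagram in that condition admits two finitely valued models with the same positive law of $(V,Y_t)$ and different laws of $Y_t(a^*)$. See Huang and Valtorta (2006) and Shpitser and Pearl (2006), and Kivva et al. (2022) concerning positivity. Replace $Y_t$ by the indicator of a value whose probability differs, and set $h$ and all other outcomes to zero. This shows that Condition H is necessary.

Assume from now on that Condition H holds, that $t$ is clean at $\Delta$, and that (i) or (ii) fails. We record two facts.

**(B1)** Cleanness implies that $\Delta$ contains no child of $U$. So $W[U]$ is disjoint from $\Delta$, and Condition H gives $K(W[U])=W[U]$. If $\operatorname{an}(T)\subseteq W$, then $K(\Gamma)\subseteq W$. Hence $K(\Gamma)\subseteq\operatorname{an}(T)$, and so $K(\Gamma)=\Gamma$.

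**(B2)** By (1) and stability, $J_s(Z)$ is unchanged when vertices of $T_s\cup R_s$ are added to or removed from $Z$. Here we put $T_s=\emptyset$ for $s\notin\mathcal S_0$.

Write $E^*$ for expectation under the intervention. It suffices to construct a positive model for $V$, with finitely valued $L$, and functions $h,f_s$ such that

$$E(h+f_s\mid V)=0\text{ on }\{R_s=a^*\}\text{ for all }s,\qquad\nu:=E(h)+E^*(f_t)\ne0.\tag{B3}$$

Indeed, let $\varepsilon$ choose one outcome uniformly at random. Make that outcome a sign with mean $\lambda(h+f_s)I(R_s=a^*)$, for small $\lambda>0$, and make the others independent uniform signs. Assumptions 1–3 hold, $Y$ is uniform and independent of $V$, and $\mu_t=\lambda\nu/|\mathcal S|\neq0$. The model in which all outcomes are pure noise has the same observed law and $\mu_t=0$.

### B.1 Realizing polynomials by causal models

Each measured variable will be a nonempty vector of signs, called *bits*. Members of $R$ have one bit, and $a^*$ sets all treatment bits to $+1$.

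Number the classes $1,2,\dots$ so that arrows never decrease the number. Write $[s]$ for the class of $s$, and $T_j$ for the common set of class $j$. If $T_j\ne\emptyset$, give each of its vertices a new bit, and let $X_j$ be the product of these bits. For a large number $N$ and constants $b_j\in\{0,1\}$, define

$$G_s=\begin{cases}N^jX_j,&[s]=j,\ T_j\ne\emptyset,\\ b_j,&[s]=j,\ T_j=\emptyset,\\ 0,&s\notin\mathcal S_0.\end{cases}$$

In one case below, some vertices of $W$ also receive *idle* bits. Each idle bit $r$ is paired with a bit $r'$ of a parent vertex. Put $\iota=\prod_r(1+rr'/2)$, so that $\iota=1$ when there are no idle bits. Every vertex has at least one non-idle bit.

A *character* $w$ is a product of distinct bits. Its support, $\operatorname{supp}w$, is the set of vertices contributing a non-idle bit. Put $K_w=K(\operatorname{supp}w)$. Call $w\ne1$ a *$U$-character* if $\operatorname{supp}w\subseteq K_w^+$ and its idle bits lie on parents of $K_w$.

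The next lemma builds on the parity constructions of Shpitser and Pearl (2006) and the perturbations of the uniform law in Evans (2018).

**Lemma 4.** *There is $\delta>0$, depending only on the diagram and the bits, with the following property. Let*

$$p=1+\sum_w\theta_ww,\qquad q=\eta_0+\sum_w\eta_ww$$

*be sums over $U$-characters, with $|\theta_w|\le\delta$. Suppose that, for every $s$, setting the bits of $R_s$ to $+1$ in $q-G_sp$ leaves only characters at whose support $s$ is not clean. Then there is a positive model satisfying the first part of (B3), with*

$$\nu=\eta_0-I\{F_t(T)\subseteq W\}\,\operatorname{avg}(G_t\,p^W\iota).\tag{B4}$$

*Here $p^W$ retains the constant and the terms with $K_w\subseteq W$, and $\operatorname{avg}$ is the uniform average over the bits of $W$ at $A=a^*$.*

*Proof.* **Circuits.** A *circuit* consists of a character $w$, a set $D$ and possibly a root. There are three kinds.

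1. For each $U$-character $w$, take $D=K_w$, with no root.
2. For each $s$ with $T_s\ne\emptyset$, take $w=X_{[s]}$ and $D=F_s(T_s)$, with root $s$.
3. For each $s$, start from a character $u$ that is $1$ or a $U$-character. Optionally multiply by $X_{[s]}$, when defined, and delete the bits of $R_s$ to obtain $w$. If $s$ is not clean at $\operatorname{supp}w$, take $D=J_s(\operatorname{supp}w)$, with root $s$.

Put $C=\emptyset$ in the first kind and $C=C_s$ in the others. In each kind, the childless vertices of $D$ lie in $\operatorname{supp}w\cup C$, the support of $w$ lies in $D^+\cup C$, and its idle bits lie on parents of $D$. For the second kind this follows from stability. For the third it follows from (B2), which gives $D=J_s(\operatorname{supp}u)\supseteq K_u\cup J_s$.

A rooted circuit has $D$ attached to $L_s$. In the third kind this is because $s$ is not clean. Circuits of the first and third kinds contain a child of $U$.

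We can factor $w=w_0\prod_{i\in D}w_i$, where $w_0$ uses only bits of $C$, and $w_i$ uses only bits of $i$ and its parents. We can also ensure that $w_i$ contains at least one non-idle bit of $i$ and no idle bit of $i$. To do so, give $w_i$ the non-idle bits of $i$ occurring in $w$, or one arbitrary non-idle bit if there are none. Each bit still needed to make the product equal $w$ lies on a parent of $D$ or in $C$. Assign it to a child's factor or to $w_0$.

**The model.** For each circuit, choose a spanning tree on $D$ and its root, if any, whose edges join nodes with a common unmeasured parent. The unmeasured parents of root $s$ are taken to be $L_s$. For every edge, store a fresh independent uniform sign in that parent. Let $\sigma_i$ be the product of the signs on the edges at node $i$, with $\sigma_0$ denoting the root's product. A product of the $\sigma_i$ has mean zero unless it includes all nodes of the tree or none, in which case it equals one.

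Let $U$ also contain a uniform sign $\xi$, and a variable $\Omega$ uniform on the $n_0$ circuits of the first and third kinds, all independent. Choose $\epsilon>0$ so that $\epsilon$ times the number of circuits is less than one. In each circuit $c$ of these two kinds, multiply $\sigma_i$ at one child of $U$ by $I(\Omega=c)$. In the first kind, multiply it further by

$$n_0\epsilon^{-|D|}\{\theta_w+\kappa\xi(\eta_w-\eta_0\theta_w)\}.$$

This factor has absolute value at most one when $\delta$ and then $\kappa>0$ are small. Define $h=\eta_0+\xi/\kappa$ and

$$k_i=2^{-(\text{number of bits of }i)}\Big(1+\epsilon\sum_{c:\,i\in D_c}\sigma_{c,i}\,w_{c,i}\Big).$$

These kernels are positive, sum to one and respect the diagram.

Expand the product of the kernels over a set $D'$. After averaging the edge signs, each circuit appears completely or not at all. The indicators allow at most one circuit of the first or third kind. Omitting the common power of two, we obtain

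$$Q_{D'}=1+\sum_{K_w\subseteq D'}\theta_ww,\qquad Q_{D'}[h]=\eta_0+\sum_{K_w\subseteq D'}\eta_ww.$$

For a circuit rooted at $s$, the function $\sigma_0w_0$ depends only on $(C_s,L_s)$. The same expansion shows that $Q_{D'}[\sigma_0w_0]=0$ unless $D\subseteq D'$. In that case it is a fixed positive multiple of

$$X_{[s]}\Big(1+\sum_{K_u\subseteq D'\setminus D}\theta_uu\Big)\quad\text{for the second kind},\qquad w\quad\text{for the third kind}.$$

**The functions $f_s$.** If $G_s$ is constant, begin with $f_s=-G_s$. Otherwise begin with the multiple of the second-kind function that gives

$$Q_V[f_s]=-G_sp+G_s\sum_{K_u\cap F_s(T_s)\ne\emptyset}\theta_uu.$$

For each $u$ in the last sum, $J_s(\operatorname{supp}u)$ contains both $K_u$ and $F_s(T_s)$. These sets intersect, so $s$ is not clean at $\operatorname{supp}u$. By this observation, (B2) and the hypothesis, $Q_V[h+f_s]$ on $\{R_s=a^*\}$ is a combination of third-kind characters for $s$. Subtract the corresponding functions from $f_s$. This gives the first part of (B3).

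Finally, multiply each kernel by the factors $1+rr'/2$ for its idle bits. The kernel did not depend on those bits, so it still sums to one. The factors involve no unmeasured variable, so conditional expectations given $V$ are unchanged. Each $Q_W[\cdot]$ is multiplied by $\iota$.

It remains to evaluate $E^*(f_t)=\sum_{v_W}Q_W[f_t]$. A third-kind circuit for $t$ is attached to $L_t$ and contains a child of $U$. By (B1) it is not contained in $W$, so it contributes zero. The second-kind circuit contributes only if $F_t(T)\subseteq W$. It then lies in $\Delta$ and is disjoint from every $K_u\subseteq W$. If $T=\emptyset$, then $F_t(T)\subseteq\Delta$ automatically and the contribution is $-G_t$. This proves (B4). ∎

### B.2 Choosing the polynomials

Fix a set $D_0$ with $K(D_0)=D_0$. For $\rho\subseteq R$, call class $j$ *active at $\rho$* if some member $s$ reads $K(D_0\cup T_j\cup\rho)$ and that set contains $B_s$.

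At most one class with $T_j=\emptyset$ is active at $\rho$, since two such classes would have arrows in both directions. Let $b(\rho)=b_j$ if there is such a class. Otherwise let $b(\rho)$ be a default value $b_0\in\{0,1\}$. Let $e(\rho)\in\{0,1\}$ be any function depending on $\rho$ only through $K(D_0\cup\rho)$.

For $b\in\{0,1\}$, let $E_b$ denote expectation under the law of the signs $X_j$ for which $b$, followed by the variables $N^jX_j$ in increasing order, is a martingale. Each step has two possible values, so this law is uniquely determined. Let $\zeta$ be the last term of the martingale.

For a set $\mathcal I$ of classes with nonempty $T_j$, write $X_{\mathcal I}=\prod_{j\in\mathcal I}X_j$ and $T_{\mathcal I}=\bigcup_{j\in\mathcal I}T_j$. Let $\chi_\rho$ be the product of the bits in $\rho$. For a combination $p$ of the characters $X_{\mathcal I}\chi_\rho$, let $p^\rho$ be the result of setting the bits in $\rho$ to $1$ and the other bits of $R$ to $0$. By Möbius inversion, there are unique $p$ and $q$ with

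$$p^\rho=e(\rho)\sum_{\mathcal I}E_{b(\rho)}(X_{\mathcal I})X_{\mathcal I},\qquad q^\rho=e(\rho)\sum_{\mathcal I}E_{b(\rho)}(\zeta X_{\mathcal I})X_{\mathcal I},\tag{B5}$$

where $\mathcal I$ ranges over sets of classes active at $\rho$, including the empty set.

**Lemma 5.** *The polynomials (B5) have the following properties.*

*(a) Suppose $X_{\mathcal I}\chi_\rho$ occurs in $p$ or $q$, and put $D=K(D_0\cup T_{\mathcal I}\cup\rho)$. Then $\rho\subseteq D$, and each $j\in\mathcal I$ has a member $s$ with $B_s\subseteq D$. In particular $T_{\mathcal I}\subseteq D^+$. If $D\subseteq W$, then $\rho=\emptyset$ and each $T_j$ with $j\in\mathcal I$ meets $W$.*

*(b) If $s$ is clean at $D_0\cup T_{\mathcal I}\cup\rho$, then $X_{\mathcal I}\chi_\rho$ does not occur in $q-G_sp$ after the bits of $R_s$ are set to $+1$.*

*(c) If $e\equiv1$, then $p$ has constant term $1$ and all other coefficients are $O(1/N)$.*

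*Proof.* (a) The coefficient is an alternating sum, over $\rho'\subseteq\rho$, of the coefficients of $X_{\mathcal I}$ in (B5). These depend on $\rho'$ only through the sets $K(D_0\cup\rho')$ and $K(D_0\cup T_j\cup\rho')$ for $j\in\mathcal I$, all contained in $D$. A vertex of $\rho\setminus D$ affects none of these sets, so its presence would make the sum cancel.

A nonzero term also requires each $j\in\mathcal I$ to be active at some $\rho'$. This gives $B_s\subseteq D$, and stability gives $T_j\subseteq B_s^+$. The set $B_s$ is therefore nonempty and has a childless vertex in $T_j\cup R_s$. If $D\subseteq W$, that vertex is in $T_j\cap W$.

(b) By Möbius inversion and inheritance of cleanness by subsets, it suffices to prove the following. If $\rho\supseteq R_s$ and $s$ is clean at $D_0\cup T_{\mathcal I}\cup\rho$, then $X_{\mathcal I}$ has coefficient zero in $q^\rho-G_sp^\rho$.

For $j\in\mathcal I\cup\{[s]\}$, put $D_j=K(D_0\cup T_j\cup\rho)$. By (1) and (B2), $s$ reads each $D_j$. Since $B_s\subseteq D_{[s]}$, class $[s]$ is active. If some class in $\mathcal I$ is inactive, both coefficients vanish. Otherwise each $j\in\mathcal I$ has a member $r$ that reads $D_j\supseteq B_r$. Thus $r\to s$, and $j\le[s]$.

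If $T_s\ne\emptyset$, the martingale property now gives

$$E_{b(\rho)}(\zeta X_{\mathcal I})=E_{b(\rho)}(N^{[s]}X_{[s]}X_{\mathcal I}),$$

which is the required equality of coefficients. If $T_s=\emptyset$, then $B_s\subseteq D_j$, so $s\to r$ as well. This would put $s$ and $r$ in the same class, although $T_r\neq\emptyset$. Hence $\mathcal I=\emptyset$, and $E_{b(\rho)}(\zeta)=b(\rho)=G_s$.

(c) The coefficient of $X_\emptyset$ in $p^\rho$ is always one. For nonempty $\mathcal I$, the conditional mean of its last sign given the earlier ones has absolute value at most $1/N$. Thus $|E_b(X_{\mathcal I})|\le1/N$. ∎

### B.3 Making the target nonzero

Let $(p_0,q_0)$ be the pair (B5) with $D_0=\emptyset$ and $e\equiv1$. For large $N$, Lemma 5 shows that it satisfies the hypotheses of Lemma 4, with $\eta_0=b(\emptyset)$. There are four cases.

**Case 1: $T=\emptyset$.** Then $\Gamma=\emptyset$ and (i) holds. The failure of (ii) says that class $[t]$ is inactive at $\rho=\emptyset$. Take $b_{[t]}=1$, and take all other constants, including $b_0$, to be zero. Formula (B4) gives $\nu=-1$.

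In the remaining cases $T\ne\emptyset$. Take all the constants equal to one, so that $\eta_0=1$. Write $X=X_{[t]}$ and $\gamma=N^{[t]}>1$.

**Case 2: (i) fails.** Then (B4) gives $\nu=1$.

**Case 3: (i) holds, and no $s$ in class $[t]$ has $B_s\subseteq W$.** By Lemma 5(a), every nonconstant character in $p_0^W$ is an $X_{\mathcal I}$ with $[t]\notin\mathcal I$, and it contains a bit of $W$. Its product with $X$ has average zero. Hence $\nu=1-\gamma\operatorname{avg}(X)$, which is $1$ or $1-\gamma$.

**Case 4: (i) holds, and some $s$ in class $[t]$ has $B_s\subseteq W$.** By (i), $\operatorname{an}(T)\subseteq W$, so (B1) gives $K(\Gamma)=\Gamma$. The childless vertices of $B_s$ lie in $T\cap W$. Hence $B_s\subseteq\Gamma$ and $T\subseteq\Gamma^+$.

For each childless vertex $i$ of $\Gamma$ outside $T$, follow a directed path in $W$ to $T$. Extend it by one arrow into $\Gamma$ if necessary, and stop at its first return to $\Gamma$. This gives a path

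$$i\to i_1\to\dots\to i_k\to i',\qquad k\ge1,\quad i_1,\dots,i_k\in W\setminus\Gamma,\quad i'\in\Gamma.$$

Give $i$ a new non-idle bit $r_0$. Give each $i_l$ a new idle bit $r_l$, paired with $r_{l-1}$. Use separate bits for different paths, and let $y$ be the product of $r_0r_k$ over all paths. Each path contributes a factor $2^{-k}$ to $\operatorname{avg}(y\iota)$, so $\operatorname{avg}(y\iota)>0$.

Form a second pair $(p_1,q_1)$ from (B5) with $D_0=\Gamma$. For this pair, take $e(\rho)=0$ if class $[t]$ is active at $\rho$, and $e(\rho)=1$ otherwise. This choice is allowed because $K(\Gamma\cup T\cup\rho)=K(\Gamma\cup\rho)$ by (1). The factor $X$ occurs in neither polynomial. The failure of (ii) says exactly that $e(\emptyset)=1$. Put

$$p=p_0+\theta Xy\,p_1,\qquad q=q_0+\theta Xy\,q_1.$$

Each new character $w=XyX_{\mathcal I}\chi_\rho$ has all childless vertices of $\Gamma$ in its support. Together with $T\subseteq\Gamma^+$ and (1), this gives

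$$K_w=K(\Gamma\cup T_{\mathcal I}\cup\rho),\qquad J_r(\operatorname{supp}w)=J_r(\Gamma\cup T_{\mathcal I}\cup\rho)\quad\text{for every outcome }r.$$

Lemma 5(a) shows that $w$ is a $U$-character. Lemma 5(b) and (B2) verify the cleanness hypothesis of Lemma 4. That lemma therefore applies for large $N$ and all sufficiently small $\theta$, still with $\eta_0=1$.

By (B4), $\nu$ is an affine function of $\theta$. By Lemma 5(a), each nonconstant term of $p_1$ retained in $p^W$ contains a bit of $W$ that occurs nowhere in $y\iota$. Such terms average to zero. The constant term of $p_1$ is $e(\emptyset)=1$, so the slope is

$$-\gamma\operatorname{avg}(y\iota)\ne0.$$

Thus $\nu\ne0$ for some small $\theta$. This establishes (B3) in every case and completes the proof of Theorem 1. ∎
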